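\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\xs}{\xi_{std}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Support genus and classical invariants]{The Support Genus of a Legendrian Knot Is Not a Classical Invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{57K33, 57K10}
\keywords{contact structures, Legendrian knots, planar open books, support genus}

\begin{abstract}
We show that the support genus of a Legendrian knot in the standard tight $3$-sphere is not determined by its knot type, Thurston--Bennequin invariant and rotation number. This answers a question of Onaran. The difference survives stabilization: for every $N$ there are two Legendrian knots with the same classical invariants such that the first sits on a planar page and the second does not, even after $N$ positive and arbitrarily many negative stabilizations. The same holds in every Stein fillable planar contact $3$-manifold, and for transverse knots. To prove this, we transfer non-loose torus knots from an overtwisted sphere to the tight one.
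\end{abstract}
\maketitle

\section{Introduction}

By the work of Giroux, contact $3$-manifolds can be studied through open book decompositions. Open books with planar pages play a special role. They control symplectic fillings \cite{W}, and they constrain the Heegaard Floer contact invariant \cite{OSS}. It is therefore a basic problem to decide which contact structures, and which Legendrian knots, can be described by a planar open book.

Etnyre and Ozbagci \cite{EO} introduced the support genus of a contact structure. Onaran \cite{O1}, following a definition of Etnyre, studied the \emph{support genus} $sg(L)$ of a Legendrian knot $L$. This is the least genus of a supporting open book which has $L$ on a page, with page framing equal to contact framing. Stenhede \cite{St} has announced that $sg(L)\le 1$ always. Granting this, all the information in the invariant is whether it vanishes.

In $(S^3,\xs)$, a knot with $sg(L)=0$ has $tb(L)<0$ \cite{O1}. Li and Wang \cite{LW} showed that the converse fails. Farkas \cite{F} proved the sharper inequality
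\begin{equation}\label{farkas}
tb(L)+|rot(L)|\le -1,
\end{equation}
and showed that it characterizes support genus zero in several knot types. These criteria involve only the \emph{classical invariants}: the knot type, $tb$ and $rot$. Onaran observed that in overtwisted manifolds the support genus can distinguish knots with the same classical invariants, and asked for such examples in a tight contact structure \cite[Section 5]{O1}. We construct them in $(S^3,\xs)$.

Write $L^{a,b}$ for the result of $a$ positive and $b$ negative stabilizations of $L$. Write $M(L)$ for Legendrian surgery on $L\subset M$, and $c^+$ for the Heegaard Floer contact invariant. We begin with a family of non-loose knots.

\begin{theorem}\label{A}
For every $m\ge1$ there is a Legendrian knot $\Lambda_m$ in an overtwisted contact $3$-sphere $Y_m$ such that $c^+(Y_m(\Lambda_m^{a,b}))\neq0$ for all $0\le a<m$ and all $b\ge0$.
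\end{theorem}

These knots and the method of proof come from work of Lisca and Stipsicz \cite{LS}; see also \cite{GO,Ma,EMM}. We include a proof because we need this exact form. The main new step moves an arbitrary knot in an overtwisted manifold into the tight sphere, where it acquires the classical invariants of a knot of support genus zero.

\begin{theorem}\label{B}
Let $\Lambda$ be a Legendrian knot in an overtwisted contact $3$-manifold $Y$. There are Legendrian knots $L_0,L_1$ in $(S^3,\xs)$ with the same classical invariants, and an integer $b_0\ge0$, such that
\begin{enumerate}
\item $sg(L_0)=0$;
\item for all $a,b\ge0$ there is a Stein cobordism from $Y(\Lambda^{a,b+b_0})$ to $S^3(L_1^{a,b})$.
\end{enumerate}
\end{theorem}

Combining the two theorems gives our main result.

\begin{theorem}\label{C}
Let $(M,\xi)$ be $(S^3,\xs)$, or any Stein fillable contact $3$-manifold supported by a planar open book. For every $N\ge0$ there are Legendrian knots $L_0,L_1$ in a Darboux ball of $M$, with the same knot type, $tb$ and $rot$, such that
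\[
sg(L_0)=0\qquad\text{and}\qquad sg(L_1^{a,b})>0\quad\text{for all } 0\le a\le N,\ b\ge0 .
\]
\end{theorem}

Thus no condition on the classical invariants characterizes support genus zero, even a condition that depends on the knot type. We do not obtain a characterization of another kind. The hypothesis of planarity in Theorem \ref{C} is necessary, since otherwise no knot has support genus zero.

The closest earlier work is that of Karakurt, Oba and Ukida \cite{KOU}. They found corks with two Stein structures, exactly one of which has planar boundary. It may be possible to extract the case $a=b=0$ of Theorem \ref{C} from their examples; they do not treat stabilizations. Wan and Zhou \cite{WZ} showed that contact invariants of negative surgeries can distinguish Legendrian knots with the same classical invariants. Our final obstruction to planarity is that of Ozsv\'ath, Stipsicz and Szab\'o \cite{OSS}, which was applied to knots in \cite{LW}. The use of overtwisted manifolds as a source of Stein cobordisms is due to Etnyre and Honda \cite{EH2}. Producing families of knots by cancelling a $1$-handle in different ways is familiar from work of Yasui \cite{Y}.

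Section 2 collects the results that we quote. In Section 3 we prove Theorem \ref{A}, and in Section 4 we prove Theorems \ref{B} and \ref{C}. Section 5 gives consequences for transverse knots, Stein domains and arbitrary contact manifolds, and some questions. One computation with a surgery diagram is left to the Appendix.

\section{Background Information}

All $3$-manifolds are closed, connected and oriented, and all knots are oriented. We often omit the contact structure from the notation.

\subsection{Legendrian Knots and Contact Surgery}
The stabilizations $S_\pm$ lower $tb$ by one and change $rot$ by $\pm1$. For a knot in $S^3$ the number $sl(L)=tb(L)-rot(L)$ is odd. It is unchanged by $S_-$ and lowered by two by $S_+$.

Contact $(+1)$-surgery on a knot is cancelled by Legendrian surgery on its push-off \cite{DG}. Contact $(+1)$-surgery on the unknot with $tb=-1$ in $(S^3,\xs)$ gives $(S^1\times S^2,\xs)$, the boundary of the Stein domain $S^1\times B^3$. We normalize $d_3(S^3,\xs)=-\frac12$. Every other contact structure on $S^3$ is overtwisted \cite{El}.

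A \emph{Stein cobordism} from $M_1$ to $M_2$ is obtained by attaching Weinstein $1$- and $2$-handles to $M_1\times[0,1]$.

\begin{theorem}[Etnyre--Honda \cite{EH2}]\label{EH}
If $M_1$ is overtwisted, there is a Stein cobordism from $M_1$ to every contact $3$-manifold.
\end{theorem}

Consider a Stein cobordism from $M_1$ to $M_2$ and a Legendrian knot $L\subset M_1$. After a small Legendrian isotopy, a neighborhood of $L$ misses the attaching regions. Then $L$ defines a knot $L'\subset M_2$, which we call its \emph{image}. Stabilization and surgery take place in this neighborhood. Attaching the same handles therefore gives
\begin{equation}\label{carry}
\text{a Stein cobordism from } M_1(L^{a,b}) \text{ to } M_2((L')^{a,b})\quad\text{for all } a,b\ge0 .
\end{equation}

\subsection{Open Book Decompositions}
A contact manifold is \emph{planar} if it is supported by an open book with planar pages. We call a Legendrian link \emph{planar} if there is a supporting planar open book such that each component is a homologically essential curve on some page, with page framing equal to contact framing. A Legendrian curve on a page cannot bound a subsurface, by Stokes' theorem. So a knot $L$ is planar exactly when $sg(L)=0$.

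\begin{lemma}\label{ops}
Let $\mathbb L$ be a planar Legendrian link.
\begin{enumerate}
\item Stabilizing a component, or adding a push-off of a component, gives a planar link.
\item Contact $(\pm1)$-surgery on a component gives a planar contact manifold, in which the other components form a planar link.
\end{enumerate}
\end{lemma}

\begin{proof}
Move the components to distinct pages. A push-off is a copy of a component on a nearby page. Each side of a component in its page contains a boundary component of the page. Hence a stabilization of either sign is realized as in \cite[Lemma 2.1]{O1}: plumb a positive Hopf band along a small boundary-parallel arc, and push the component over the new handle within its own page. The pages remain planar and the other components are unchanged. Contact $(\pm1)$-surgery inserts a Dehn twist into the monodromy at the page of that component, and does not affect the other pages.
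\end{proof}

We also use the following theorem of Onaran, the analogue for $S^1\times S^2$ of a result for $S^3$ in \cite{O1}.

\begin{theorem}[Onaran \cite{O2}]\label{On}
Every link type in $(S^1\times S^2,\xs)$ has a planar Legendrian representative.
\end{theorem}

\subsection{The Heegaard Floer Contact Invariant}
We work over $\mathbb F=\mathbb Z/2$ and use four facts.

\smallskip
\noindent(H1) The invariant $c^+(M)\in HF^+(-M,\mathfrak t_\xi)$ is non-zero if $M$ is Stein fillable. A Stein cobordism $W$ from $M_1$ to $M_2$, with its canonical spin$^c$ structure, induces a $U$-equivariant map
\[
F_W^+\colon HF^+(-M_2)\to HF^+(-M_1),\qquad F_W^+(c^+(M_2))=c^+(M_1).
\]
For rational homology spheres, $c^+(M)$ lies in degree $-d_3(M)-\frac12$, and $F_W^+$ has degree
\[
\tfrac14\big(c_1^2(W)-3\sigma(W)-2\chi(W)\big)=d_3(M_2)-d_3(M_1).
\]
See \cite{OS2,Gh}.

\smallskip
\noindent(H2) If $M$ is planar, then $c^+(M)\in U^kHF^+(-M)$ for all $k$ \cite[Theorem 1.2]{OSS}.

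\smallskip
\noindent(H3) For a rational homology sphere $M$, we have $HF^\infty(M,\mathfrak t)\cong\mathbb F[U,U^{-1}]$. The image of $\pi\colon HF^\infty\to HF^+$ is $\bigcap_kU^kHF^+$. A non-zero homogeneous element has non-zero image under $\pi$ exactly when its degree is at least $d(M,\mathfrak t)$. Cobordism maps commute with $\pi$. A $2$-handle cobordism between rational homology spheres induces an isomorphism on $HF^\infty$ in each spin$^c$ structure if it is negative definite, and the zero map if $b_2^+>0$. See \cite{OS1,OS3}.

\smallskip
\noindent(H4) Let $T_{p,q}$ be a positive torus knot of genus $g$, and let $n>0$ and $0\le i\le n/2$. Let $\mathfrak t_i$ be the restriction to $S^3_n(T_{p,q})$ of a spin$^c$ structure on the trace whose $c_1$ evaluates to $\pm(2i-n)$ on a generator. Then
\[
d(S^3_n(T_{p,q}),\mathfrak t_i)=\frac{(2i-n)^2-n}{4n}-2V_i,\qquad\text{where } V_i\ge1 \text{ for } i<g .
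\]
See \cite{OS1,NW}. The $V_i$ are the torsion coefficients of the Alexander polynomial.

\smallskip
Fix a Legendrian knot with $tb=2$ in $(S^3,\xs)$, for example a stabilization of the maximal $(2,5)$ torus knot. Let $Z$ be the contact homology sphere obtained by Legendrian surgery on it. We use the obstruction of \cite{OSS} in the following form.

\begin{lemma}\label{obs}
Let $M_1$ be a contact rational homology sphere with $c^+(M_1)\ne0$. If there is a Stein cobordism from $M_1\# Z$ to $M_2$, then $M_2$ is not planar.
\end{lemma}

\begin{proof}
Suppose that $M_2$ is planar. By (H2) and (H1), the class $c^+(M_1\#Z)$ is divisible by every power of $U$. By (H3) it equals $\pi(y)$ for some $y$. There is a Stein cobordism $W$ from $M_1$ to $M_1\#Z$ with a single $2$-handle of framing $+1$, so $b_2^+(W)=1$. Hence
\[
c^+(M_1)=F_W^+(\pi(y))=\pi(F_W^\infty(y))=0,
\]
a contradiction.
\end{proof}

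\section{Surgeries on Non-loose Torus Knots}

In this section we prove Theorem \ref{A}. We first describe the knot and state its invariants.

Fix $m\ge1$ and put
\[
p=2m+1,\qquad q=3m+1,\qquad g=\tfrac12(p-1)(q-1)=3m^2 .
\]
Let $O_1,\dots,O_6$ be successive push-offs of the Legendrian unknot with $tb=-1$ in $(S^3,\xs)$. They are coherently oriented and have disjoint standard neighborhoods. Perform the following surgeries.
\begin{enumerate}
\item In the neighborhood of $O_1$, take $m$ successive push-offs of $S_-(O_1)$ and stabilize the last one positively. Do Legendrian surgery on these $m$ knots.
\item In the neighborhood of $O_2$, take three push-offs of $S_+^m(O_2)$. Do Legendrian surgery on these three knots.
\item Do contact $(+1)$-surgery on $O_3$ and on $O_4$.
\end{enumerate}
Call the resulting contact manifold $Y_m$. Let $\Lambda'$ and $\Lambda=\Lambda_m$ be the knots in $Y_m$ given by $O_5$ and $O_6$. Then $\Lambda'$ is a push-off of $\Lambda$. The next lemma is proved in the Appendix.

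\begin{lemma}\label{inv}
The manifold $Y_m$ is a $3$-sphere with $d_3(Y_m)=\frac32$, so it is overtwisted. The knot $\Lambda$ is the mirror image of $T_{p,q}$, and
\[
tb(\Lambda)=-pq,\qquad rot(\Lambda)=-7m-2 .
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{A}]
Fix $0\le a<m$ and $b\ge0$. Put
\[
M=Y_m(\Lambda^{a,b}),\qquad n=pq+1+a+b,\qquad r=rot(\Lambda^{a,b})=-7m-2+a-b .
\]
Then $-M=S^3_n(T_{p,q})$. The $2$-handle cobordism from $Y_m$ to $M$ has $c_1^2=-r^2/n$, $\sigma=-1$ and $\chi=1$. By (H1) and Lemma \ref{inv}, the degree of $c^+(M)$ is
\[
\delta=-d_3(M)-\frac12=\frac{r^2-n}{4n}-2 .
\]

First we compare $\delta$ with the correction term. Since $pq=6m^2+5m+1$, we have $r=2i-n$ for
\[
i=3m^2-m+a=g-m+a .
\]
Here $0\le i<g<n/2$. The spin$^c$ structure $\mathfrak t$ of $M$ extends over the $2$-handle with $c_1$ evaluating to $\pm r$. So (H4) gives
\begin{equation}\label{dle}
d(-M,\mathfrak t)=\frac{r^2-n}{4n}-2V_i\le\delta .
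\end{equation}

Next let $M'$ be the result of Legendrian surgery on $\Lambda'\subset M$, and let $W$ be the Stein cobordism from $M$ to $M'$. The framed link $\Lambda^{a,b}\cup\Lambda'$ in $Y_m$ has linking matrix
\[
\begin{pmatrix}-n&-pq\\-pq&-pq-1\end{pmatrix},
\]
which is negative definite. Thus $M'$ is a rational homology sphere and $W$ is negative definite.

The surgery on $O_5$ cancels the surgery on $O_4$, and the surgery on $O_3$ alone gives $(S^1\times S^2,\xs)$. All remaining surgeries are Legendrian. Hence $M'$ is Stein fillable, and $c^+(M')\ne0$. The unknot with $tb=-1$ is the core of an annular page, so $M'$ is also planar by Lemma \ref{ops}. By (H2) and (H3), $c^+(M')=\pi(y')$ for a non-zero homogeneous element $y'\in HF^\infty(-M')$.

Since $W$ is negative definite, $y=F_W^\infty(y')$ is a non-zero element of $HF^\infty(-M,\mathfrak t)$. By (H1) it has degree $\delta$, and
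\[
c^+(M)=F_W^+(\pi(y'))=\pi(y).
\]
By \eqref{dle} and (H3), $\pi(y)\neq0$.
\end{proof}

\section{Support Genus of Legendrian Knots in the Tight Sphere}

We now prove Theorem \ref{B}. The idea is to carry $\Lambda$ to a homologically essential knot in $S^1\times S^2$, and then to cancel the $1$-handle. The zigzags on the cancelling curve can be given either sign. Changing their signs changes $sl$ of the resulting knot in $S^3$ by as much as we like. It does not affect the knot type, planarity of the chosen planar representative, or the existence of the cobordism.

A \emph{core} of $S^1\times S^2$ is a knot smoothly isotopic to $S^1\times\{pt\}$. Every integral surgery on a core gives $S^3$. Legendrian surgery on a core in $(S^1\times S^2,\xs)$ is Stein fillable, so it gives $(S^3,\xs)$.

\begin{lemma}\label{ess}
Let $\Lambda$ be a Legendrian knot in an overtwisted manifold $Y$. There is a Legendrian knot $P\subset(S^1\times S^2,\xs)$ with $[P]\neq0$ in $H_1(S^1\times S^2)$ such that, for all $a,b\ge0$, there is a Stein cobordism from $Y(\Lambda^{a,b})$ to $(S^1\times S^2)(P^{a,b})$.
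\end{lemma}

\begin{proof}
Let $Y'$ be the result of contact $(+1)$-surgery on a Legendrian core. It is diffeomorphic to $S^3$. By the cancellation lemma it contains a Legendrian knot $\kappa$ with $Y'(\kappa)=(S^1\times S^2,\xs)$. For homological reasons this surgery has smooth framing $0$. So a knot in $Y'\setminus\kappa$ having linking number $w$ with $\kappa$ represents $\pm w$ times a generator of $H_1(S^1\times S^2)$.

By Theorem \ref{EH} there is a Stein cobordism from $Y$ to $Y'$. Let $J\subset Y'$ be the image of $\Lambda$. We claim that $J$ is Legendrian isotopic to a knot in $Y'\setminus\kappa$ having non-zero linking number with $\kappa$.

Contact isotopies act transitively on pairs consisting of a point and a line in the contact plane at that point. So we may assume that $J$ meets $\kappa$ at a point where their tangent lines differ. After a small Legendrian perturbation away from this point, there is no other intersection. Now push $J$ along a Reeb flow for a small positive time and for a small negative time. The Reeb field is transverse to the plane spanned by the two tangent lines. Hence the two resulting knots miss $\kappa$, and their linking numbers with $\kappa$ differ by one. At least one of these numbers is non-zero, which proves the claim.

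Let $P$ be the image of this knot in $Y'(\kappa)$. Two applications of \eqref{carry} give Stein cobordisms from $Y(\Lambda^{a,b})$ to $Y'(J^{a,b})$, and from $Y'(J^{a,b})$ to $(S^1\times S^2)(P^{a,b})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Let $P$ be given by Lemma \ref{ess}. Choose a Legendrian core $\gamma$ disjoint from $P$, oriented so that $[P]=w[\gamma]$ with $w>0$. By Theorem \ref{On} there are a planar Legendrian link $P_0\cup\gamma_0$ in $(S^1\times S^2,\xs)$ and a diffeomorphism $f$, isotopic to the identity, with
\[
f(P_0)=P,\qquad f(\gamma_0)=\gamma
\]
as oriented knots. A stabilization lowers the contact framing by one. After stabilizing $\gamma$ or $\gamma_0$, we may therefore assume that $f$ takes the contact framing of $\gamma_0$ to that of $\gamma$. The link $P_0\cup\gamma_0$ remains planar by Lemma \ref{ops}.

For $k\ge0$ define two Legendrian knots in $(S^3,\xs)$:
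\begin{itemize}
\item $A_k$ is the image of $P_0$ after Legendrian surgery on $S_+^k(\gamma_0)$;
\item $B_k$ is the image of $P$ after Legendrian surgery on $S_-^k(\gamma)$.
\end{itemize}
By Lemma \ref{ops}, $A_k$ is planar. By Lemma \ref{ess} and \eqref{carry}, there is
\begin{equation}\label{cob}
\text{a Stein cobordism from } Y(\Lambda^{a,b}) \text{ to } S^3(B_k^{a,b})\quad\text{for all } a,b,k\ge0 .
\end{equation}

We compare the classical invariants. Up to an isotopy supported near $\gamma_0$, the map $f$ identifies the two framed surgery curves. It thus induces an orientation-preserving diffeomorphism of $S^3$ taking $A_k$ to $B_k$, so these knots have the same oriented knot type. This diffeomorphism preserves Seifert framings. Hence $tb(A_k)-tb(B_k)$ is the difference between the contact framings of $P_0$ and $P$, compared by $f$. In particular it does not depend on $k$.

Define rotation numbers in $S^1\times S^2$ using a trivialization of the complex tangent bundle of $S^1\times B^3$. Attach Weinstein handles $h_\gamma$ and $h_P$ to $S^1\times B^3$ along $S_-^k(\gamma)$ and $P$. The first Chern class of the result is represented by the cocycle whose value on each $2$-handle is its rotation number \cite[Proposition 2.3]{Go}. The union of $S^1\times B^3$ and $h_\gamma$ is a ball, to which $h_P$ is attached along $B_k$. So $rot(B_k)$ is the value of $c_1$ on the generator $h_P-w\,h_\gamma$ of second homology. The same reasoning applies to $A_k$, and we get
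\[
rot(B_k)=rot(P)-w\,(rot(\gamma)-k),\qquad rot(A_k)=rot(P_0)-w\,(rot(\gamma_0)+k).
\]
Consequently
\[
sl(A_k)-sl(B_k)=sl(A_0)-sl(B_0)+2wk .
\]

Since $w>0$, we can fix $k$ so that this even number is non-negative. Call it $2a_0$. Then $S_+^{a_0}(A_k)$ and $B_k$ have the same knot type and the same $sl$. Stabilize the one with larger $tb$ negatively until the two values of $tb$ agree. This does not change $sl$, so the rotation numbers then agree as well. We obtain knots
\[
L_0=A_k^{a_0,b'},\qquad L_1=B_k^{0,b_0}
\]
with the same classical invariants, for some $b',b_0\ge0$. The knot $L_0$ is planar by Lemma \ref{ops}. Since $L_1^{a,b}=B_k^{a,b+b_0}$, statement (2) follows from \eqref{cob}.
\end{proof}

This proof gives no control on $b_0$, but it never stabilizes $B_k$ positively. That is why Theorem \ref{A} has to allow every $b$, while a finite range of $a$ is enough.

\begin{proof}[Proof of Theorem \ref{C}]
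Put $m=N+1$. Form the connected sum $Y=Y_m\#Z$ away from $\Lambda_m$ and from an overtwisted disk. Apply Theorem \ref{B} to $\Lambda_m\subset Y$ to obtain $L_0,L_1\subset(S^3,\xs)$ and $b_0$. Then $L_0$ and $L_1$ have the same classical invariants, and $sg(L_0)=0$.

Let $0\le a\le N$ and $b\ge0$, and put $M_1=Y_m(\Lambda_m^{a,b+b_0})$. This is a rational homology sphere by Lemma \ref{inv}, and $c^+(M_1)\ne0$ by Theorem \ref{A}. Theorem \ref{B} gives a Stein cobordism from
\[
Y(\Lambda_m^{a,b+b_0})=M_1\#Z
\]
to $S^3(L_1^{a,b})$. By Lemma \ref{obs}, $S^3(L_1^{a,b})$ is not planar. By Lemma \ref{ops}, $sg(L_1^{a,b})>0$. This proves the theorem for $(S^3,\xs)$.

Now let $M$ be Stein fillable and planar. Place $L_0$ and $L_1$ in a Darboux ball of $M=M\#S^3$. A boundary connected sum of planar open books is planar, so $L_0$ is still planar. Since $M$ is obtained from $S^3$ by attaching Weinstein handles, there is a Stein cobordism from $S^3(L_1^{a,b})$ to
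\[
M\#S^3(L_1^{a,b})=M(L_1^{a,b}).
\]
Composing it with the cobordism above and applying Lemmas \ref{obs} and \ref{ops} again, we find that $L_1^{a,b}$ is not planar in $M$.
\end{proof}

\section{Final Remarks and Questions}

\begin{remark}
For $N\ge1$, the knots $L_0^{N,N}$ and $L_1^{N,N}$ in $(S^3,\xs)$ have the same classical invariants and different support genus. Both are stabilized with both signs. So both have trivial Legendrian contact homology, and the invariant $\widehat{\mathfrak L}$ of \cite{LOSS} vanishes for both, with either orientation. Moreover \eqref{farkas}, applied to $L_0$, shows that they have $tb+|rot|\le-1-2N$. The support genus therefore carries non-classical information arbitrarily far inside the region allowed by \eqref{farkas}.
\end{remark}

Call a transverse knot \emph{planar} if it is the positive push-off of a planar Legendrian knot.

\begin{theorem}
For every $N$ there are transverse knots $T_0,T_1$ in $(S^3,\xs)$, with the same knot type and self-linking number, such that $T_0$ is planar and the $a$-fold stabilization of $T_1$ is not planar for $0\le a\le N$.
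\end{theorem}

\begin{proof}
Take the push-offs of the knots in Theorem \ref{C}. The $a$-fold stabilization of $T_1$ is the push-off of $L_1^{a,0}$. Legendrian knots with isotopic push-offs have a common negative stabilization \cite{EFM}. So if this transverse knot were planar, Lemma \ref{ops} would make $L_1^{a,b}$ planar for some $b$.
\end{proof}

\begin{remark}
Attaching a Weinstein handle to $B^4$ along $L_0^{a,b}$ or along $L_1^{a,b}$, with $a\le N$, gives two Stein structures on the same knot trace with the same first Chern class. By the proof of Theorem \ref{C}, the first has planar boundary and the second does not. So the phenomenon found in \cite{KOU} for corks also occurs without $1$-handles, and it persists for all lower framings on a fixed knot.
\end{remark}

The same argument answers Questions 3.3 and 3.4 of \cite{O2}, which ask whether every Legendrian knot in some contact manifold can have support genus zero.

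\begin{theorem}
For every $N$, every contact $3$-manifold $M$ contains a Legendrian knot $L$ with $sg(L^{a,b})>0$ for all $0\le a\le N$ and $b\ge0$.
\end{theorem}

\begin{proof}
Let $L$ be the image of $\Lambda_{N+1}$ under a Stein cobordism from $Y_{N+1}\#Z$ to $M$, which exists by Theorem \ref{EH}. By \eqref{carry}, Theorem \ref{A} and Lemma \ref{obs}, the manifold $M(L^{a,b})$ is not planar. Now apply Lemma \ref{ops}.
\end{proof}

Our knots are produced by the existence results in Theorems \ref{EH} and \ref{On}, and we have not identified their knot types.

\begin{question}
What is the smallest knot type with two Legendrian representatives in $(S^3,\xs)$ that have the same $tb$ and $rot$ but different support genus?
\end{question}

\begin{question}
Is there a Legendrian knot in $(S^3,\xs)$ of positive support genus such that Legendrian surgery on it, and on each of its stabilizations, is planar?
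\end{question}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{inv}]
Order the $m+5$ surgery curves as follows: first $O_3,O_4$, then the $m$ curves near $O_1$, then the three curves near $O_2$. Their rotation numbers form the vector
\[
\rho=(0,0;\ -1,\dots,-1,0;\ m,m,m).
\]
Let $\one$ denote a column vector of ones of the appropriate size, and let $e_m$ be the last standard basis vector of $\mathbb R^m$. The linking matrix, with smooth framings on the diagonal, is
\[
Q=D-\one\one^T,\qquad D=I_2\oplus(-D_1)\oplus(-D_2),
\]
where
\[
D_1=I_m+\one\one^T+e_me_m^T,\qquad D_2=I_3+m\,\one\one^T .
\]
The matrices $D_1$ and $D_2$ are positive definite, with determinants $p$ and $q$. Put
\begin{align*}
x&=(pq,\,pq;\ -2q,\dots,-2q,\,-q;\ -p,-p,-p),\\
y&=(-7m-2,\,-7m-2;\ 7,\dots,7,\,3;\ 2,2,2).
\end{align*}
Direct multiplication gives
\[
Dx=pq\,\one,\quad \one^Tx=pq-1,\qquad Dy=\rho-(7m+2)\one,\quad \one^Ty=-7m-2 .
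\]
Hence $Qx=\one$ and $Qy=\rho$. Moreover
\[
\det(D-t\,\one\one^T)=\det(D)\Big(1-t\,\frac{pq-1}{pq}\Big)
\]
does not vanish for $0\le t\le1$. It follows that $|\det Q|=1$ and $\sigma(Q)=\sigma(D)=-m-1$.

The knot $O_6$ has linking number $-1$ with every surgery curve. The surgery formulas of \cite[Lemma 6.6]{LOSS} give
\[
tb(\Lambda)=-1-\one^TQ^{-1}\one=-pq,\qquad rot(\Lambda)=\rho^TQ^{-1}\one=\one^Ty=-7m-2 .
\]
Next, $c^2=\rho^TQ^{-1}\rho=\rho^Ty=7-m$. The handlebody of the diagram has Euler characteristic $m+6$, and there are two $(+1)$-surgeries. By the formula of \cite{DGS},
\[
d_3(Y_m)=\tfrac14\big((7-m)+3(m+1)-2(m+6)\big)+2=\tfrac32 .
\]

It remains to identify the manifold and the knot. The curves $O_j$ are fibers of a Hopf fibration, and their contact framing is the framing by nearby fibers. By the algorithm of \cite{DG}, the surgeries near $O_1$ amount to a contact $\big(-\frac{p}{p-2}\big)$-surgery on $O_1$. Those near $O_2$ amount to a contact $\big(-\frac q3\big)$-surgery on $O_2$. The fibration therefore extends to a Seifert fibration of $Y_m$ over $S^2$. It has two singular fibers, of orders $p$ and $q$, because the surgeries on $O_3$ and $O_4$ create none. Such a manifold is a union of two solid tori, and $|\det Q|=1$ shows that it is $S^3$.

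The knot $\Lambda$ is a regular fiber, so it is a $(p,\pm q)$ torus knot whose framing by nearby fibers is $\pm pq$. This framing is the contact framing, which is $-pq$. Hence $\Lambda$ is the mirror image of $T_{p,q}$.
\end{proof}

\begin{thebibliography}{LOSS}

\bibitem[DG]{DG} F. Ding and H. Geiges, \emph{A Legendrian surgery presentation of contact 3-manifolds}, Math. Proc. Cambridge Philos. Soc. 136 (2004).

\bibitem[DGS]{DGS} F. Ding, H. Geiges and A. Stipsicz, \emph{Surgery diagrams for contact 3-manifolds}, Turkish J. Math. 28 (2004).

\bibitem[El]{El} Y. Eliashberg, \emph{Contact 3-manifolds twenty years since J. Martinet's work}, Ann. Inst. Fourier 42 (1992).

\bibitem[EFM]{EFM} J. Epstein, D. Fuchs and M. Meyer, \emph{Chekanov--Eliashberg invariants and transverse approximations of Legendrian knots}, Pacific J. Math. 201 (2001).

\bibitem[EH]{EH2} J. Etnyre and K. Honda, \emph{On symplectic cobordisms}, Math. Ann. 323 (2002).

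\bibitem[EMM]{EMM} J. Etnyre, H. Min and A. Mukherjee, \emph{Non-loose torus knots}, preprint, 2022.

\bibitem[EO]{EO} J. Etnyre and B. Ozbagci, \emph{Invariants of contact structures from open books}, Trans. Amer. Math. Soc. 360 (2008).

\bibitem[F]{F} C. D. Farkas, \emph{On the support genus of Legendrian positive torus knots}, arXiv:2612.32599.

\bibitem[GO]{GO} H. Geiges and S. Onaran, \emph{Legendrian lens space surgeries}, Michigan Math. J. 67 (2018).

\bibitem[Gh]{Gh} P. Ghiggini, \emph{Ozsv\'ath--Szab\'o invariants and fillability of contact structures}, Math. Z. 253 (2006).

\bibitem[Go]{Go} R. Gompf, \emph{Handlebody construction of Stein surfaces}, Ann. of Math. 148 (1998).

\bibitem[KOU]{KOU} \c{C}. Karakurt, T. Oba and T. Ukida, \emph{Planar Lefschetz fibrations and Stein structures with distinct Ozsv\'ath--Szab\'o invariants on corks}, Topology Appl. 221 (2017).

\bibitem[LW]{LW} Y. Li and J. Wang, \emph{The support genera of certain Legendrian knots}, J. Knot Theory Ramifications 21 (2012).

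\bibitem[LOSS]{LOSS} P. Lisca, P. Ozsv\'ath, A. Stipsicz and Z. Szab\'o, \emph{Heegaard Floer invariants of Legendrian knots in contact three-manifolds}, J. Eur. Math. Soc. 11 (2009).

\bibitem[LS]{LS} P. Lisca and A. Stipsicz, \emph{Ozsv\'ath--Szab\'o invariants and tight contact 3-manifolds, III}, J. Symplectic Geom. 5 (2007).

\bibitem[Ma]{Ma} I. Matkovi\v{c}, \emph{Non-loose negative torus knots}, Quantum Topol. 13 (2022).

\bibitem[NW]{NW} Y. Ni and Z. Wu, \emph{Cosmetic surgeries on knots in $S^3$}, J. Reine Angew. Math. 706 (2015).

\bibitem[O1]{O1} S. \c{C}elik Onaran, \emph{Invariants of Legendrian knots from open book decompositions}, Int. Math. Res. Not. (2010), no. 10; numbering as in arXiv:0905.2238.

\bibitem[O2]{O2} S. Onaran, \emph{On the support genus of Legendrian knots}, arXiv:2005.04173.

\bibitem[OSS]{OSS} P. Ozsv\'ath, A. Stipsicz and Z. Szab\'o, \emph{Planar open books and Floer homology}, Int. Math. Res. Not. (2005), no. 54.

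\bibitem[OS1]{OS1} P. Ozsv\'ath and Z. Szab\'o, \emph{Absolutely graded Floer homologies and intersection forms for four-manifolds with boundary}, Adv. Math. 173 (2003).

\bibitem[OS2]{OS2} P. Ozsv\'ath and Z. Szab\'o, \emph{Heegaard Floer homology and contact structures}, Duke Math. J. 129 (2005).

\bibitem[OS3]{OS3} P. Ozsv\'ath and Z. Szab\'o, \emph{Holomorphic triangles and invariants for smooth four-manifolds}, Adv. Math. 202 (2006).

\bibitem[St]{St} E. Stenhede, \emph{Every Legendrian link in every contact three-manifold has support genus at most one}, preprint, 2026, as reported in \cite{F}.

\bibitem[WZ]{WZ} S. Wan and H. Zhou, \emph{Negative contact surgery on Legendrian non-simple knots}, preprint, 2024.

\bibitem[W]{W} C. Wendl, \emph{Strongly fillable contact manifolds and $J$-holomorphic foliations}, Duke Math. J. 151 (2010).

\bibitem[Y]{Y} K. Yasui, \emph{Corks, exotic 4-manifolds and knot concordance}, preprint, 2015.

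\end{thebibliography}

\end{document}
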